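# Gain-Scheduling Controller Synthesis over Partial Orders: A Complete Classification of the Tractable Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hierarchical information structures for which optimal gain-scheduled $\mathcal H_\infty$-controllers can be designed efficiently. The structure is a finite partial order on the subsystems. Performance is certified by a constant closed-loop Lyapunov matrix, which is lossless for time-invariant plants. If every subsystem is incomparable with at most one other, we give linear matrix inequalities that solve the problem to accuracy $\varepsilon$ in time polynomial in the data and in $\log(1/\varepsilon)$. For a plant with $n$ states, each subcontroller has order $O(n\log^2(1/\varepsilon))$. For every other partial order, the problem is PSPACE-hard and can require controllers of exponential order. This already happens for time-invariant plants with one state, for which synthesis is convex.

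## I. Introduction

Consider a network whose dynamics depend on a time-varying parameter $\Delta$ that is measured online. Gain-scheduling synthesis [1], [2] asks for a $\Delta$-dependent controller with a small closed-loop $L_2$-gain. If information travels along a hierarchy, the plant and the controller are structured by a partial order [3]. For time-invariant plants, the Youla parametrization makes such problems convex [4], [5]. The resulting program is infinite-dimensional, however, and convexity alone bounds neither the computing time nor the controller order.

Finite-dimensional solutions are known for nested systems, that is, for total orders. Scherer [6] solved the time-invariant $\mathcal H_\infty$-problem by linear matrix inequalities (LMIs) and pointed to general partial orders as an open problem. Rösinger and Scherer [7] treated nested gain-scheduling with full block scalings and named more complicated hierarchies as a goal. The $\mathcal H_2$-results in [3], [8] rely on the inner product structure of that cost. On the negative side, near-optimal decentralized controllers need not have bounded order [9], and nonconvex problems such as static output feedback are NP-hard [10], [11].

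We show exactly how far efficient synthesis extends. Call a partial order *thin* if every subsystem is incomparable with at most one other. Synthesis is solvable in polynomial time for every thin order, and it is PSPACE-hard for every other order. To our knowledge, both statements are new even for time-invariant plants.

The positive result rests on a normal form for the closed-loop Lyapunov matrix. For a thin order, this matrix is determined by principal angles between pairs of subspaces [13], and performance depends convexly on the distribution of these angles. A few moments of that distribution suffice. Our elimination step extends the projection arguments of [6], [12], and our coordinates specialize to the partially inverted Lyapunov matrices of [6]. The negative result encodes a game against nature [15] on widely separated frequencies, a device familiar from [16].

Sec. II states the problem and the main theorem and derives analysis conditions for any partial order. Sec. III treats thin orders. Sec. IV treats all others, with the proof in the Appendix.

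**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_\infty$ for the $\mathcal H_\infty$-norm. Projections are orthogonal unless stated otherwise, and $P^\perp:=I-P$. Constants in $O(\cdot)$ are absolute unless stated otherwise.

## II. Gain-scheduling over partial orders

### A. Problem formulation

Let $\mathscr P$ be a finite set of *agents* with a partial order $\le$, where $j\le i$ means that $i$ receives information from $j$. A block matrix $M$ is *structured* if $M_{ij}=0$ unless $j\le i$. The plant $G$ is

$$
\dot x=Ax+B_0w+Bu,\qquad z=C_0x+D_0w+Eu,\qquad y=Cx+Fw .\tag{1}
$$

Its matrices depend continuously on $\Delta$ in a compact set $\mathbf V$. The signals $x\in\mathbb R^n$, $u$, $y$ are partitioned according to the agents, with empty blocks allowed. Agent $i$ has $n_i$ plant states. The matrices $A,B,C$ are structured and the others are arbitrary. A *controller* is a system

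$$
\begin{pmatrix}\dot x_c\\ u\end{pmatrix}=\mathcal K(\Delta)\begin{pmatrix}x_c\\ y\end{pmatrix}\tag{2}
$$

in which $\mathcal K$ is continuous and has four structured blocks. The order $n_i^c=\dim x_{c,i}$ of each agent is free.

Let $(\mathcal A,\mathcal B,\mathcal C,\mathcal D)$ describe the closed loop with state $\xi=(x,x_c)$. The controller *achieves* $\gamma$ if some constant $\mathcal X\succ0$ satisfies

$$
2\langle \mathcal X\xi,\mathcal A\xi+\mathcal Bw\rangle+2\langle\zeta,\mathcal C\xi+\mathcal Dw\rangle-\gamma(|w|^2+|\zeta|^2)<0\tag{3}
$$

for all $(\xi,w,\zeta)\ne0$ and $\Delta\in\mathbf V$. Let $\gamma_{\rm opt}(G)$ be the infimum of the achievable levels.

Inequality (3) guarantees stability and an $L_2$-gain below $\gamma$ for arbitrarily fast parameter variations. It is implied by the analysis conditions with full block scalings in [7], which are stated for the squared gain. If $\mathbf V$ is a singleton, it is equivalent to stability and an $\mathcal H_\infty$-norm below $\gamma$.

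We measure accuracy by the standard regularization. The plant $G_\varepsilon$ arises from $G$ by adding disturbances $\varepsilon w_1$ to $\dot x$ and $\varepsilon w_2$ to $y$, and by appending $\varepsilon x$ and $\varepsilon u$ to $z$. Since (3) is strict, $\gamma_{\rm opt}(G_\varepsilon)$ decreases to $\gamma_{\rm opt}(G)$ as $\varepsilon\downarrow0$.

**Problem 1.** Let $\mathbf V$ be finite, and let the plant matrices and $\gamma,\varepsilon>0$ be rational and given in binary. Answer *yes* if $\gamma_{\rm opt}(G_\varepsilon)<\gamma$ and *no* if $\gamma_{\rm opt}(G)\ge\gamma+\varepsilon$. Otherwise either answer is allowed.

Decreasing $\varepsilon$ preserves both cases. We therefore assume throughout that $\varepsilon\le\frac12$, and that $\gamma$ and the norms of all plant matrices are at most $1/\varepsilon$.

*Remark 1.* Finite sets $\mathbf V$ cover the usual polytopic plants [2], in which $A,B_0,C_0,D_0$ are affine in $\Delta$ and $B,C,E,F$ are constant, because vertex controllers can be interpolated. For a stable time-invariant plant whose channels $u\to z$ and $w\to y$ have full column and row rank on the extended imaginary axis, near-optimal Youla parameters are uniformly bounded. Then $\gamma_{\rm opt}(G_\varepsilon)-\gamma_{\rm opt}(G)$ is at most a plant-dependent multiple of $\varepsilon$.

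### B. Main result

**Theorem 1.** *Let $\mathscr P$ be a finite partial order.*

*(a) If $\mathscr P$ is thin, Problem 1 is solvable in polynomial time. For any compact $\mathbf V$, if $\gamma_{\rm opt}(G_\varepsilon)<\gamma$, then some controller achieves $\gamma+\varepsilon$ for $G$ with order $O(n\log^2(1/\varepsilon))$ per agent.*

*(b) If $\mathscr P$ is not thin, Problem 1 is PSPACE-hard. Moreover, there are yes-instances of size polynomial in $r$ for which every controller achieving $\gamma+\varepsilon$ has order at least $2^r$.*

Thus, unless $\mathrm P=\mathrm{PSPACE}$, synthesis takes polynomial time exactly for thin orders. The separation in controller order is unconditional.

*Example 1.* Thin orders include all nested loops, two parallel controllers, a leader with two followers, the diamond, and any vertical stack of these. Three parallel controllers are not thin. Neither is a nested pair next to one independent controller.

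### C. Closed-loop analysis with projections

A *test* is a family $P=(P_i)$ of projections on a finite-dimensional Euclidean space $\mathcal H$ such that $\operatorname{ran}P_j\subset\operatorname{ran}P_i$ whenever $j\le i$. We let signals take values in $\mathcal H$. Thus $x\in\mathbb R^n\otimes\mathcal H$, and a matrix $M$ acts as $M\otimes I$. On a partitioned signal, $P$ acts as $\operatorname{diag}(I\otimes P_i)$. Then

$$
P^\perp MP=0\quad\text{for every structured }M.\tag{4}
$$

**Definition 1.** A *frame* consists of a Euclidean space $\mathcal E=\bigoplus_i\mathcal S_i$, where the sum is direct but need not be orthogonal, and linear maps $a,b:\mathbb R^n\to\mathcal E$. With $\mathcal U_i:=\sum_{j\ge i}\mathcal S_j$, we require

$$
b^Ta=I,\qquad a(\mathbb R^{n_j})\subset\mathcal U_j,\qquad b(\mathbb R^{n_j})\perp\mathcal U_i\ \text{ unless } i\le j.\tag{5}
$$

Given a frame and a test, let $\Pi(P)$ be the projection of $\mathcal E\otimes\mathcal H$ onto $\sum_i\mathcal U_i\otimes\operatorname{ran}P_i$, and set

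$$
d:=a-b,\qquad Z(P):=a^Ta-2P-d^T\Pi(P)d.\tag{6}
$$

For a symmetric matrix $Z$, define a quadratic form $\Psi_\gamma$ in $(s,w,\zeta)$ by

$$
\begin{gathered}
x=P^\perp s-PZs,\qquad p=Ps+P^\perp Zs,\\
\Psi_\gamma=2\langle p,Ax+B_0w\rangle+2\langle\zeta,C_0x+D_0w\rangle-\gamma(|w|^2+|\zeta|^2).
\end{gathered}\tag{7}
$$

By (4), the term $\langle P^\perp Zs,APZs\rangle$ vanishes. Hence $\Psi_\gamma$ is *affine* in $Z$. We also put

$$
\tilde y:=P^\perp(Cs+Fw),\qquad \tilde v:=P(B^Ts+E^T\zeta).\tag{8}
$$

**Lemma 1.** *A controller with orders $n_i^c$ achieves $\gamma$ iff there is a frame with $\dim\mathcal S_i=n_i+n_i^c$ that has the following property. For all tests $P$ and all $\Delta\in\mathbf V$, the form $\Psi_\gamma$ with $Z=Z(P)$ is negative definite on $\{\tilde y=0,\ \tilde v=0\}$.*

*Proof.* **Step 1** (*Lyapunov matrices and frames*). Let $Jx:=(x,0)$ and factorize $\mathcal X=W^TW$ with $W$ invertible. Put $a=WJ$ and $b=W^{-T}J$, and let $\mathcal S_i$ be the image under $W$ of the coordinates $(x_i,x_{c,i})$. This is a frame.

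Conversely, take any frame. In a basis adapted to the $\mathcal S_i$, the matrices $a$ and $b^T$ are structured, so $(b^T)_{ii}a_{ii}=I$. Let the columns of $N_i$ be a basis of $\ker(b^T)_{ii}$, and set
$$W:=\big(a\quad (I-ab^T)\operatorname{diag}(N_i)\big).$$
With its columns grouped by agents, $W$ is structured and has invertible diagonal blocks $(a_{ii}\ \ N_i)$. Also $WJ=a$ and $b^TW=J^T$. Thus $\mathcal X=W^TW$ reproduces $a$, $b$ and all $\mathcal U_i$.

**Step 2** (*Elimination of the controller*). Fix $\mathcal X$ and $\Delta$. Put $(p,p_c):=\mathcal X\xi$ and $v:=B^Tp+E^T\zeta$. The left side of (3) is
$$\Psi_\gamma+2\langle(p_c,v),\mathcal K(x_c,y)\rangle,$$
with $\Psi_\gamma$ given by the second line of (7). We claim that a suitable $\mathcal K$ exists iff $\Psi_\gamma<0$ for every test and every nonzero $\mathcal H$-valued $(\xi,w,\zeta)$ with

$$
P^\perp x_c=0,\qquad Pp_c=0,\qquad P^\perp y=0,\qquad Pv=0.\tag{9}
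$$

If $\mathcal K$ exists, (3) persists for $\mathcal H$-valued signals, and the term with $\mathcal K$ vanishes by (4) and (9).

If no $\mathcal K$ exists, separation yields a nonzero positive semidefinite matrix that has nonnegative inner product with $\Psi_\gamma$ and is orthogonal to the second term for all structured $\mathcal K$. Write it as the Gram matrix of an $\mathcal H$-valued vector $(\xi,w,\zeta)$. Then $\Psi_\gamma\ge0$, and the entries of $(x_{c,j},y_j)$ are orthogonal to those of $(p_{c,i},v_i)$ whenever $j\le i$. Let $P_i$ project onto the span of the entries of all $(x_{c,j},y_j)$ with $j\le i$. This test satisfies (9), which proves the claim.

Since (3) is strict and affine in $\mathcal K$, a partition of unity makes $\mathcal K$ continuous in $\Delta$.

**Step 3** (*Change of coordinates*). The first two equations in (9), together with $s=P^\perp x+Pp$, are equivalent to
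$$\xi-Js\in\operatorname{ran}P,\qquad \mathcal X\xi-Js\perp\operatorname{ran}P.$$
For $\eta=W\xi$, this says that $\eta-as$ lies in the range of $\Pi(P)$ and $\eta-bs$ in its kernel. Hence $\eta=as-\Pi(P)ds$, and $s$ parametrizes the solutions bijectively.

Since $p-x=d^T\eta$ and $d^Ta=a^Ta-I$, we obtain
$$P^\perp p-Px=p-x+(I-2P)s=Z(P)s.$$
This is the first line of (7). Finally, (4) gives $P^\perp y=\tilde y$ and $Pv=\tilde v$. ∎

## III. Synthesis for thin orders

Let $\mathscr P$ be thin. If $i$ and $i'$ are incomparable, every other agent lies above both or below both. So $\mathscr P$ is a totally ordered stack of *layers*, each of which is a single agent or an incomparable pair.

### A. Relays

Let $\mathscr P^+$ arise by inserting a *relay* directly below each pair. A relay is a single agent without plant states, inputs or outputs. It may have controller states.

**Lemma 2.** *If a controller for $\mathscr P^+$ achieves $\gamma$, then so does one for $\mathscr P$. The order of each agent grows by at most the order of one relay.*

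*Proof.* Remove one relay at a time. Both agents directly above it run their own copy of its state, and higher agents read the first copy. The difference $e$ of the copies obeys $\dot e=A_h(\Delta)e$, where $A_h$ is the state matrix of the relay. The new closed loop is the old one, driven by $e$.

The matrix $A_h$ is a diagonal block of the block triangular matrix $\mathcal A$. It therefore inherits a constant quadratic Lyapunov function $e^TX_he$, by restricting $\mathcal X$ to an invariant subspace and passing to a quotient. By compactness, $\operatorname{diag}(\mathcal X,\beta X_h)$ satisfies (3) for large $\beta$. ∎

### B. Decision variables

**Normal form of a frame.** Project each $\mathcal S_i$ onto the orthogonal complement of the subspaces of all higher layers. This does not change any $\mathcal U_i$. Then $\mathcal E$ is the orthogonal sum of spaces $\mathcal E_\ell$, one for each layer.

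For a single agent $i$ in layer $\ell$, condition (5) allows the $\mathcal E_\ell$-component of $(a\ \ b)$ to be arbitrary in the columns of $a$ for $j\le i$ and of $b$ for $j\ge i$. Its other columns vanish. Let $\Theta_\ell\succeq0$ be the Gram matrix of the free columns.

For a pair $i,i'$, make $\dim\mathcal S_i=\dim\mathcal S_{i'}$ by adding orthogonal directions in which $a$ and $b$ vanish. This does not affect $Z$. By the principal angle decomposition, $\mathcal E_\ell$ is then an orthogonal sum of planes. In suitable orthonormal coordinates, $\mathcal S_i$ and $\mathcal S_{i'}$ meet each plane in the lines through $(1,t)$ and $(1,-t)$ for some $t\in(0,1]$.

By (5), the components of $a$ and $b$ in such a plane have the following block columns, with free row vectors $g_j,g_j'\in\mathbb R^{1\times n_j}$:

$$
\begin{array}{c|cccc}
 & j\text{ below the pair} & j=i & j=i' & j\text{ above the pair}\\\hline
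a & \binom{g_j}{g_j'} & \binom{1}{t}g_j & \binom{1}{-t}g_j & 0\\[1mm]
b & 0 & \binom{t}{1}g_j' & \binom{t}{-1}g_j' & \binom{g_j}{g_j'}
\end{array}\tag{10}
$$

Collect these rows in $g\in\mathbb R^{1\times2n}$. A frame is thus described by the matrices $\Theta_\ell$ and by a finite list of planes $(t,g)$ for each pair. Conversely, any such data with $b^Ta=I$ define a frame.

**Basic tests.** A *cut* is a test on $\mathcal H=\mathbb R$ that equals $1$ on all layers above some level and $0$ on the others. The constant tests $0$ and $1$ are included. For a pair in layer $\ell$ and $\tau\in[0,1]$, let $P^{\ell,\tau}$ be the test on $\mathbb R^2$ that equals $0$ below the layer, equals $I$ above it, and projects onto $(1,\tau)$ and $(1,-\tau)$ for $i$ and $i'$. We call these tests and the cuts *basic*.

It suffices to check basic tests in Lemma 1. Indeed, for any test, the sums of the ranges of the $P_i$ over the individual layers form an increasing chain of subspaces that reduces all $P_i$. On each orthogonal difference, and on the complement of the last subspace, at most one layer is nontrivial. The principal angle decomposition splits that layer into direct summands of basic tests. Both $Z$ and $\Psi_\gamma$ respect orthogonal sums.

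For a cut, $\Pi(P)$ projects onto the upper spaces $\mathcal E_\ell$. For $P^{\ell,\tau}$, it is the identity above layer $\ell$ and zero below. On the tensor product of a plane of layer $\ell$ with $\mathbb R^2$, it projects onto the span of $(1,t)\otimes(1,\tau)$ and $(1,-t)\otimes(1,-\tau)$. This projection is $\Pi_1+\Pi_2$, where

$$
\Pi_1=\frac{\phi\phi^T}{1+t^2\tau^2},\quad \Pi_2=\frac{\psi\psi^T}{t^2+\tau^2},\qquad \phi=(1,0,0,t\tau)^T,\quad\psi=(0,\tau,t,0)^T.\tag{11}
$$

**Moments.** Fix an integer $k\ge1$ and put $\delta:=2^{-k}$. Cover $[\delta,1]$ by the intervals $I_\nu=[c_\nu/2,c_\nu]$ with $c_\nu=2^{1-\nu}$ and $\nu=1,\dots,k$. For $t\in I_\nu$ and $\tau\in[0,1]$, the numbers
$$\rho_1=\frac{\tau^2(c_\nu^2-t^2)}{1+c_\nu^2\tau^2},\qquad \rho_2=\frac{c_\nu^2-t^2}{c_\nu^2+\tau^2}$$
lie in $[0,\frac34]$. Summing geometric series gives
$$(1-\rho_1^k)\Pi_1+(1-\rho_2^k)\Pi_2=\frac{\phi\phi^T}{1+c_\nu^2\tau^2}\sum_{\alpha<k}\rho_1^\alpha+\frac{\psi\psi^T}{c_\nu^2+\tau^2}\sum_{\alpha<k}\rho_2^\alpha .$$
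This is a polynomial of degree at most $2k$ in $t$.

Consider a frame in which every plane is assigned to an interval $I_\nu$ containing its $t$. Define $\tilde Z(P)$ for basic tests as in (6), with this polynomial in place of $\Pi_1+\Pi_2$. Then

$$
\|\tilde Z(P)-Z(P)\|\le(3/4)^k\|d\|^2.\tag{12}
$$

By (10), the matrices $a^Ta$, $b^Tb$, $b^Ta$ and $\tilde Z(P)$ are explicit affine functions of the $\Theta_\ell$ and of the moments
$$m_{\ell\nu\alpha}:=\sum t^\alpha g^Tg,\qquad \alpha=0,\dots,2k+3 .$$
The sum runs over the planes of layer $\ell$ assigned to $I_\nu$. We now take the $\Theta_\ell$ and the symmetric matrices $m_{\ell\nu\alpha}$ as decision variables, and keep the same symbols for these affine functions.

### C. Synthesis inequalities

Let $H^e_{\ell\nu}:=(m_{\ell\nu,\alpha+\beta+e})_{\alpha,\beta=0}^{k+1}$ for $e=0,1$. Let $M(P,Z,\Delta)$ be the symmetric matrix of the form

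$$
\Psi_{\gamma+\varepsilon}-\varepsilon^{-3}(|\tilde y|^2+|\tilde v|^2).\tag{13}
$$

It is affine in $Z$, with Lipschitz constant $O(1/\varepsilon)$. For the order $\mathscr P^+$, consider the conditions

$$
\Theta_\ell\succeq0,\qquad \tfrac12c_\nu H^0_{\ell\nu}\preceq H^1_{\ell\nu}\preceq c_\nu H^0_{\ell\nu},\tag{S1}
$$
$$
b^Ta=I,\qquad a^Ta\preceq8\varepsilon^{-4}I,\qquad b^Tb\preceq8\varepsilon^{-4}I,\tag{S2}
$$
$$
M(P,\tilde Z(P),\Delta)\preceq-\tfrac12\varepsilon^3I\quad\text{for all basic }P\text{ and all }\Delta\in\mathbf V.\tag{S3}
$$

**Theorem 2.** *There is an absolute constant $c$ such that the following holds for $k=\lceil c\log_2(1/\varepsilon)\rceil$, every thin order and every compact $\mathbf V$. If $\gamma_{\rm opt}(G_\varepsilon)<\gamma$, then (S1)–(S3) are feasible. From any solution, one can construct a controller for $\mathscr P$ that achieves $\gamma+\varepsilon$ for $G$ and has order at most $2n(k+1)^2$ per agent.*

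*Proof. Necessity.* Take a frame for $\mathscr P$ that Lemma 1 provides for $G_\varepsilon$, and bring it into normal form.

**Step 1** (*Margin and a priori bounds*). Let $\zeta_1,\zeta_2$ be the components of the multiplier that belong to the outputs $\varepsilon x,\varepsilon u$. For arbitrary $(s,w,\zeta)$, choose
$$w_1=\varepsilon p/\gamma,\qquad \zeta_1=\varepsilon x/\gamma,\qquad w_2=-\tilde y/\varepsilon,\qquad \zeta_2=-\tilde v/\varepsilon .$$
This satisfies the constraints in Lemma 1 for $G_\varepsilon$. Since $|x|^2+|p|^2=|s|^2+|Z(P)s|^2$, every test obeys

$$
\Psi_\gamma+\frac{\varepsilon^2}{\gamma}\big(|s|^2+|Z(P)s|^2\big)-\frac{\gamma}{\varepsilon^2}\big(|\tilde y|^2+|\tilde v|^2\big)\le0.\tag{14}
$$

In particular, $M(P,Z(P),\Delta)\preceq-\varepsilon^3I$.

For $P=0$ we have $Z(P)=a^Ta$. Insert a unit eigenvector $s$ with eigenvalue $\gamma\varepsilon^{-2}\kappa$, and $w=0$, $\zeta=0$. Then (14) gives $\kappa^2\le2\|A\|\kappa+\|C\|^2$, so $\kappa\le3/\varepsilon$. For $P=I$ we have $Z(P)=-b^Tb$, and the same argument applies with $B$ in place of $C$. Hence
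$$\|a\|^2,\ \|b\|^2\le3\varepsilon^{-4}.$$

**Step 2** (*Removal of small angles*). We construct a frame for $\mathscr P^+$ on $\mathcal E\otimes\mathbb R^2$ in which all planes have $t\ge\delta$. Put $f=(1,0)$ and $f_\pm=(1,\pm\delta)$.

- A single agent $i$ of $\mathscr P$ receives $\mathcal S_i'=\mathcal S_i\otimes\mathbb R^2$.
- A pair $i,i'$ in layer $\ell$ receives $\mathcal S_i'=\mathcal S_i\otimes f_+$ and $\mathcal S_{i'}'=\mathcal S_{i'}\otimes f_-$.
- The relay below this pair receives the orthogonal complement of $\mathcal S_i'+\mathcal S_{i'}'$ in $\mathcal E_\ell\otimes\mathbb R^2$.

Set $b'=b\otimes f$. Set $a'=a\otimes f$, except that for each pair, $f$ is replaced by $f_+$ and $f_-$ in the $\mathcal E_\ell$-components of the columns of $i$ and $i'$.

The two subspace conditions in (5) are inherited, and $b'^Ta'=I$ because $\langle f,f_\pm\rangle=1$. The correction $a'-a\otimes f$ is block diagonal with respect to the layers. Its norm is therefore at most $\delta\|a\|$, and $\|a'\|^2\le6\varepsilon^{-4}$. All angles between $\mathcal S_i'$ and $\mathcal S'_{i'}$ are at least the angle between $f_+$ and $f_-$. Thus $t\ge\delta$.

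To a basic test $P$ of $\mathscr P^+$ on $\mathcal H$ we associate a test $\hat P$ of $\mathscr P$ on $\mathbb R^2\otimes\mathcal H$. We take $\hat P_j=I\otimes P_j$, with one exception. If $P=P^{\ell,\tau}$, then for the two agents of layer $\ell$ the factor $I$ is replaced by the projections onto $f_+$ and $f_-$. A cut between a relay and its pair is a direct summand of $P^{\ell,0}$ and need not be considered. In all other cases, the construction gives
$$\Pi'(P)=\Pi(\hat P).$$

Let $\iota h:=f\otimes h$. This isometry commutes with the plant matrices, and $\|\hat P\iota-\iota P\|\le\delta$. From (6) we get $Z'(P)=\iota^TZ(\hat P)\iota+O(\delta\varepsilon^{-4})$. Each term of $M$ contains $Z$ at most once, so
$$
M(P,Z'(P),\Delta)=\iota^TM(\hat P,Z(\hat P),\Delta)\iota+O(\delta\varepsilon^{-O(1)})\preceq\big(-\varepsilon^3+O(\delta\varepsilon^{-O(1)})\big)I .
$$

**Step 3** (*Passage to moments*). The Gram matrices and moments of the new frame satisfy (S1), because $t\in I_\nu$ for each assigned plane. They satisfy (S2) with $6$ in place of $8$. By (12), replacing $Z'$ with its polynomial approximation changes $M$ by $O((3/4)^k\varepsilon^{-5})$. If $c$ is large enough, (S3) holds, even with $\frac34$ in place of $\frac12$.

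*Sufficiency.* Let (S1)–(S3) hold.

**Step 1** (*Realization of the moments*). We use the standard construction behind matrix Gaussian quadrature, cf. [14]. Fix $\ell,\nu$ and drop these indices. By (S1), $H^0\succeq0$, so $H^0=W^TW$ for some $W=(W_0\ \cdots\ W_{k+1})$ of full row rank. Again by (S1), $H^1=W^TTW$ for a symmetric $T$ with spectrum in $I_\nu$.

The Hankel structure gives $W^TTW_\beta=W^TW_{\beta+1}$, and hence $TW_\beta=W_{\beta+1}$, for $\beta\le k$. Therefore $m_\alpha=W_0^TT^\alpha W_0$ for all $\alpha\le2k+3$. Diagonalizing $T$ produces at most $2n(k+2)$ planes $(t,g)$ with the prescribed moments.

**Step 2** (*Construction of the controller*). These planes and factorizations of the $\Theta_\ell$ define a frame for $\mathscr P^+$. By (12), (S2) and (S3), we have $M(P,Z(P),\Delta)\prec0$ for all basic tests if $c$ is large enough. On $\{\tilde y=0,\tilde v=0\}$, the form (13) equals $\Psi_{\gamma+\varepsilon}$. So Lemma 1 yields a controller for $\mathscr P^+$. Explicitly, Step 1 of its proof gives $\mathcal X$, after which (3) is an LMI in $\mathcal K(\Delta)$.

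Agents in a pair have order at most $2nk(k+2)$, and single agents have order at most $2n$. Lemma 2 removes the relays and gives the stated bound. ∎

*Example 2.* For a single agent, the only variable is $\Theta=\left(\begin{smallmatrix}X&I\\I&Y\end{smallmatrix}\right)\succeq0$. The two cuts give $Z=X$ and $Z=-Y$, and Lemma 1 becomes the classical pair of projected inequalities [12]. For a total order, only cuts and the $\Theta_\ell$ occur. Moments are needed precisely when the interconnection is not nested.

### D. Computational complexity

Let $\mathbf V$ be finite. After multiplication by a positive common denominator, (S3) for $P^{\ell,\tau}$ is a polynomial matrix inequality of degree $O(k^2)$ in $\tau\in[0,1]$. A symmetric matrix polynomial of degree at most $2q+1$ is positive semidefinite on $[0,1]$ iff it equals $\tau\Sigma_1+(1-\tau)\Sigma_2$, where $\Sigma_1,\Sigma_2$ are sums of squares of degree at most $2q$ [14]. Hence (S1)–(S3) are equivalent to one LMI problem of polynomial size.

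*Proof of Theorem 1(a).* The order bound is in Theorem 2. For the running time, we apply the ellipsoid method [17] to (S1)–(S3) within the affine space $b^Ta=I$. Write "poly" for a polynomial in the input size. We verify three requirements.

First, the feasible set lies in a ball of radius $2^{\rm poly}$. Indeed, every solution is realized by planes with $t\le1$, and (10) and (S2) bound $\sum|g|^2$ and the $\Theta_\ell$.

Second, in a yes-instance it contains a relative ball of radius $2^{-\rm poly}$. The solution constructed above has slack in (S3) and in the inequalities of (S2). Add $\beta I$ to each $\Theta_\ell$ and $\beta I\int_{I_\nu}t^\alpha dt$ to each moment, with $\beta=2^{-\rm poly}$ small. This preserves $b^Ta$, because each coordinate of $g$, and each column in $\Theta_\ell$, belongs to only one of $a$ and $b$. The increments in (S1) are $\beta$ times positive definite rational matrices of polynomial bit size. They provide a margin of $2^{-\rm poly}$.

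Third, separation takes polynomial time. For a rational candidate and a polynomial matrix inequality in $\tau$, isolate the real roots of the coefficients of the characteristic polynomial, and test rational points between consecutive roots. Any violation occurs on an open interval and is detected in this way. A symmetric factorization then gives a separating hyperplane.

The method either finds a solution or certifies that no such relative ball exists. In the first case $\gamma_{\rm opt}(G)<\gamma+\varepsilon$, and we answer yes. In the second case $\gamma_{\rm opt}(G_\varepsilon)\ge\gamma$, and we answer no. ∎

## IV. The obstruction for all other orders

If $\mathscr P$ is not thin, some agent is incomparable with two others. These three agents suffice for hardness, whether or not the latter two communicate.

**Theorem 3.** *If $\mathscr P$ is not thin, both assertions of Theorem 1(b) hold for time-invariant plants with $n=1$, $A=-1$, $B=0$ and $C=0$.*

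For these plants, the closed loop is affine in the transfer matrix of the controller. The structure is therefore quadratically invariant [5] and the problem is convex. The difficulty grows only with the number of inputs and outputs and with the bit length of the data. As in Theorem 1(a), precision is counted in bits: the hard instances have exponentially small $\varepsilon$.

The proof, given in the Appendix, has two ingredients. Three such agents can impose arbitrary linear relations on the entries of a stable transfer matrix. With these relations, a small norm constraint can force an exponentially long delay, and such delays encode the order of the quantifiers in a Boolean formula.

## V. Conclusions

Efficient gain-scheduled $\mathcal H_\infty$-synthesis extends from nested systems to all thin partial orders. It extends no further unless $\mathrm P=\mathrm{PSPACE}$, and beyond thin orders no controller order bound can be polynomial in the input size. For time-invariant plants, the classification concerns the true $\mathcal H_\infty$-norm. For parameter-varying plants, it concerns constant Lyapunov matrices. We have not treated parameter-dependent certificates or the gain-scheduled $\mathcal H_2$-cost of [7].

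## Appendix: Proof of Theorem 3

Here $s$ is the Laplace variable and $\lambda=(1-s)/(1+s)$. The ring $\mathcal R$ of stable proper real-rational functions consists of the real-rational functions of $\lambda$ without poles in the closed unit disc.

For the plants in Theorem 3, the closed loop is $T=T_0+EKF$. The matrix $T_0$ can be any affine function of $\lambda$ whose coefficient of $\lambda$ has rank one. Every structured $K$ over $\mathcal R$ has a stable structured realization, obtained by realizing its block rows separately. Thus $\gamma_{\rm opt}$ is the infimum of $\|T\|_\infty$ over these $K$.

We reduce from the PSPACE-complete problem [18] of deciding a formula
$$\Phi=\mathsf Q_1x_1\cdots\mathsf Q_rx_r\ \varphi(x),\qquad x_k\in\{\pm1\},$$
with $\varphi$ in conjunctive normal form. By adding dummy variables, we may assume that there are at most $r$ clauses. Let $\mathcal I$ index the existential variables. For a clause $\mathsf C$, let $\ell_{\mathsf C}(x)$ be the sum of $(1\pm x_k)/2$ over its literals $\pm x_k$. On $\{\pm1\}^r$, this counts the true literals. From now on, "poly" denotes a polynomial in $r$.

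**Step 1** (*A matrix inequality over $\mathcal R$*). A Schur complement shows that

$$
\Lambda(u,v,w):=\begin{pmatrix}1&u&w\\\bar u&1&v\\\bar w&\bar v&1\end{pmatrix}\succeq0
\iff |u|,|v|\le1,\ \ |w-uv|^2\le(1-|u|^2)(1-|v|^2).\tag{15}
$$

Put $m=2r+c_0$ with a large absolute constant $c_0$, and put $N=2^m$ and $\eta=N^{-6(r+1)}$. The unknowns are $u_0,\dots,u_{mr}\in\mathcal R$ and $h_k,f_k,g_k\in\mathcal R$ for $k\in\mathcal I$. With $y_k:=\operatorname{Re}h_k$, we impose on $\lambda=e^{\mathrm i\theta}$ the conditions

$$
\begin{pmatrix}0&u_0-\lambda\\ \overline{u_0-\lambda}&0\end{pmatrix}\succeq0,\qquad \Lambda(u_j,u_j,u_{j+1})\succeq0\quad(j<mr),\tag{16}
$$
$$
\Lambda(u_{m(k-1)+1},y_k,f_k)\succeq0,\qquad\Lambda(u_{mk},y_k,g_k)\succeq0\quad(k\in\mathcal I),\tag{17}
$$
$$
2^{-r}+\sum_{k\in\mathcal I}\operatorname{Re}g_k\le\ell_{\mathsf C}(\operatorname{Re}u_m,\operatorname{Re}u_{2m},\dots,\operatorname{Re}u_{rm})\quad\text{for all }\mathsf C.\tag{18}
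$$

Collect the unknowns in $q$. These conditions read $\frac12(L+L^*)\succeq0$ for a block diagonal matrix $L=L_0(\lambda)+\sum_jq_jL_j$ with rational coefficients. The variable $\lambda$ occurs linearly in a single entry of $L_0$. We prove two claims.

(i) *If $\Phi$ is true, there is a solution with $\|q_j\|_\infty\le N^r$ for all $j$.*

(ii) *If $\frac12(L+L^*)\succeq-\eta I$ for some $q$ over $\mathcal R$, then $\Phi$ is true and $u_{mr}$ has degree at least $N^r$.*

**Step 2** (*Proof of* (i)). Let $V_r$ be the indicator function of $\varphi$. Obtain $V_{k-1}$ from $V_k$ by averaging over $x_k$ if $k\in\mathcal I$, and by minimizing over $x_k$ otherwise. Since $\Phi$ is true, $V_0\ge2^{-r}$.

For $k\in\mathcal I$, write $V_k-V_{k-1}=x_kY_k(x_1,\dots,x_{k-1})$ with $Y_k$ multilinear and $|Y_k|\le\frac12$. For the other $k$ we have $V_k\ge V_{k-1}$. Hence
$$2^{-r}+\sum_{k\in\mathcal I}x_kY_k\le V_r\le\ell_{\mathsf C}\quad\text{on }\{\pm1\}^r .$$
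The outer expressions are multilinear, so the inequality between them holds on $[-1,1]^r$.

Substitute $x_k=\cos N^k\theta$. Then $Y_k$ becomes an even trigonometric polynomial $y_k$ of degree at most $2N^{k-1}$. It is the real part of a real polynomial $h_k(\lambda)$ with $\|h_k\|_\infty\le N^r$. The polynomials
$$u_j=\lambda^{2^j},\qquad f_k=\lambda^{2N^{k-1}}y_k,\qquad g_k=\lambda^{N^k}y_k$$
complete a solution.

**Step 3** (*Proof of* (ii)). Divide all unknowns by $1+\eta$. Then all constraints involving $\Lambda$ hold exactly, $|u_0-\lambda|\le2\eta$, and (18) holds up to $O(r\eta)$.

Let $e_j=\|u_j-\lambda^{2^j}\|_\infty$. By (15), $|u_{j+1}-u_j^2|\le1-|u_j|^2\le2e_j$, and so $e_{j+1}\le4e_j$. Thus $e_j\le2N^{-4r-6}$ for all $j$. By Rouché's theorem, $u_{mr}$ has $N^r$ zeros in the disc, which proves the degree bound.

From (15) and (17) we get $|y_k|\le1$ and, with $\beta:=3N^{-2r-3}$,
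$$
|f_k-\lambda^{2N^{k-1}}y_k|\le\beta,\qquad|g_k-\lambda^{N^k}y_k|\le\beta .
$$
The second estimate turns (18) into

$$
2^{-r}+\sum_{k\in\mathcal I}y_k(\theta)\cos N^k\theta\le\ell_{\mathsf C}(\cos N\theta,\dots,\cos N^r\theta)+O(r/N).\tag{19}
$$

Since $f_k$ is analytic and $y_k$ is real, the first estimate shows that the part of $y_k$ with frequencies beyond $\pm2N^{k-1}$ has normalized $L_2$-norm at most $\sqrt2\beta$.

Let $\bar y_k(\theta)$ be the average of $y_k$ over $[\theta,\theta+\pi N^{-r-1}]$. By the Cauchy–Schwarz inequality, $\bar y_k$ differs from a trigonometric polynomial of degree at most $2N^{k-1}$ by at most $2\beta N^{(r+1)/2}\le1/N$. That polynomial is bounded by $2$, so Bernstein's inequality gives

$$
|\bar y_k(\theta)-\bar y_k(\theta')|=O(1/N)\quad\text{if }|\theta-\theta'|\le2\pi N^{-k}.\tag{20}
$$

Suppose that $\Phi$ is false. Starting from $\theta_0=0$, choose $x_1,\dots,x_r$ successively and set
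$$\theta_k=\theta_{k-1}+\tfrac12(1-x_k)\pi N^{-k}.$$
For $k\notin\mathcal I$, choose $x_k$ so that the remaining formula stays false. For $k\in\mathcal I$ it stays false for both signs, and we choose $x_k$ with $x_k\bar y_k(\theta_{k-1})\ge0$. The final assignment violates some clause $\mathsf C$, so $\ell_{\mathsf C}(x)=0$.

Because $N$ is even, $\cos N^k\theta_k=x_k$. On the interval $[\theta_r,\theta_r+\pi N^{-r-1}]$ we have $|\theta-\theta_k|\le2\pi N^{-k-1}$, and hence $\cos N^k\theta=x_k+O(1/N)$. Averaging (19) over this interval and using (20) gives
$$2^{-r}+\sum_{k\in\mathcal I}x_k\bar y_k(\theta_{k-1})\le O(r/N).$$
The sum is nonnegative, so this is impossible for large $c_0$. This proves (ii).

**Step 4** (*Passage to a norm bound*). Let $\mathcal V$ be the real span of the matrices $L_j$ that multiply the unknowns, and let $\nu$ be their size. Let $\rho=2^{\rm poly}$ bound $\|L\|_\infty$ and $\|\sum_jq_jL_j\|_\infty$ for every $q$ as in (i). Choose $\alpha=2^{-\rm poly}\le\eta/(4\rho^2)$ and put $S_0=I-\alpha L_0$.

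If $L+L^*\succeq0$, then $\|I-\alpha L\|^2\le1+\alpha^2\|L\|^2$. If $\|I-\alpha L\|\le1+\alpha\eta$, then $\frac12(L+L^*)\succeq-\eta I$. Writing $X=-\alpha\sum_jq_jL_j$, we obtain:

(i′) *If $\Phi$ is true, some $X\in\mathcal R\otimes\mathcal V$ has $\|X\|_\infty\le\alpha\rho$ and $\|S_0+X\|_\infty\le1+\alpha\eta/8$.*

(ii′) *If some $X\in\mathcal R\otimes\mathcal V$ has $\|S_0+X\|_\infty\le1+\alpha\eta$, then $\Phi$ is true, and a constant linear combination of the entries of $X$ has degree at least $N^r$.*

**Step 5** (*One matrix equation for $\mathcal V$*). Write $\mathcal V=\{X:\sum_{ij}X_{ij}c_{ij}=0\}$ with rational vectors $c_{ij}\in\mathbb R^\sigma$. Let $\mathbf e_i$ denote unit vectors, and list as $R_1,\dots,R_\omega$ all rank-one matrices
$$
\binom{\mathbf e_i}{c_{ij}}\binom{\mathbf e_j}{1}^{T},\qquad\binom{\mathbf e_i}{0}\binom{0}{1}^{T},\qquad\binom{0}{\mathbf e_k}\binom{\mathbf e_j}{0}^{T}
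$$
of size $(\nu+\sigma)\times(\nu+1)$. The equation

$$
\begin{pmatrix}X&0\\0&0\end{pmatrix}=\sum_{j=1}^\omega v_jR_j\tag{21}
$$

is solvable for $v$ iff $X\in\mathcal V$. Indeed, the upper left block forces the coefficients of the first family to be $X_{ij}$. The lower right block then reads $\sum X_{ij}c_{ij}=0$. The other two families absorb the off-diagonal blocks, with coefficients linear in $X$.

Since each $R_j$ has rank one, (21) can be written as $UQU'=0$ with $Q=\operatorname{diag}(X,v_1,\dots,v_\omega)$ and constant rational matrices $U,U'$. These do not depend on $\alpha$. We can thus take $\alpha$ so small that $\|Q\|_\infty\le1$ for the matrix $X$ in (i′).

Let the columns of $\Gamma$ span the kernel of $U$, and let the rows of $\Gamma'$ span the left kernel of $U'$. Among all square matrices $Q$, block diagonal or not, the solutions of $UQU'=0$ are exactly the matrices $\Gamma K_1+K_2\Gamma'$.

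**Step 6** (*Construction of the plant*). Let agent 3 be incomparable with agents 1 and 2. Label the latter so that the structure enforces $K_{21}=0$. Give all other agents no inputs or outputs. Put
$$
Q=\begin{pmatrix}\Gamma&I\end{pmatrix}\begin{pmatrix}K_{11}&K_{12}\\0&K_{22}\end{pmatrix}\begin{pmatrix}I\\\Gamma'\end{pmatrix},\qquad Y=K_{33}.
$$
Whether or not $K_{12}$ is allowed, $Q$ ranges over exactly the solutions of $UQU'=0$ over $\mathcal R$.

For a large $\vartheta=2^{\rm poly}$, let $D=\operatorname{diag}(I_\nu,\vartheta,\dots,\vartheta^\omega)$ and

$$
T=\begin{pmatrix}\operatorname{diag}(S_0,0)+D^{-1}QD&\vartheta^{2\omega+1}D^{-1}(Q-Y)D^{-1}\\0&DYD^{-1}\end{pmatrix}.\tag{22}
$$

The part of $T$ that depends on $K$ equals
$$
\binom{D^{-1}}{0}Q\begin{pmatrix}D&\vartheta^{2\omega+1}D^{-1}\end{pmatrix}+\binom{-\vartheta^{2\omega+1}D^{-1}}{D}Y\begin{pmatrix}0&D^{-1}\end{pmatrix}.
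$$
So $T=T_0+EKF$ is the closed loop of a plant $G$ as in Theorem 3, and $G$ is computable in polynomial time.

If $\Phi$ is true, take the block diagonal $Q$ from Step 5 and $Y=Q$. Then
$$T=\operatorname{diag}(S_0+X,v_1,\dots,v_\omega,Q).$$
Hence $\|T\|_\infty\le1+\alpha\eta/8$, with a controller satisfying $\|K\|_\infty\le2^{\rm poly}$.

Conversely, let $\|T\|_\infty\le1+3\alpha\eta/4$, which is at most $2$. Partition $Q$ and $Y$ like $D$. The three nonzero blocks of (22) show that $2/\vartheta$ bounds each of the following:

- the blocks of $Q$ above the diagonal;
- the difference $Q-Y$;
- the blocks of $Y$ below the diagonal.

So all off-diagonal blocks of $Q$ have norm at most $4/\vartheta$. Since $UQU'=0$, the block diagonal part of $Q$ satisfies (21) up to an error $2^{\rm poly}/\vartheta$, with a numerator independent of $\vartheta$. A fixed rational linear correction of size $2^{\rm poly}/\vartheta$ makes (21) exact.

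The leading block of $T$ is $S_0$ plus the leading block of $Q$. For sufficiently large $\vartheta=2^{\rm poly}$, the corrected block $X\in\mathcal R\otimes\mathcal V$ therefore satisfies $\|S_0+X\|_\infty\le1+\alpha\eta$. By (ii′), $\Phi$ is true. Moreover, a constant linear combination of the entries of $K$ has degree at least $N^r$. Every realization of $K$ thus has order at least $N^r\ge2^r$.

**Step 7** (*Choice of $\gamma$ and $\varepsilon$*). Put $\gamma=1+\alpha\eta/4$. For the controller constructed when $\Phi$ is true, passing from $G$ to $G_\varepsilon$ increases the closed-loop norm by at most $2^{\rm poly}\varepsilon$. Choose $\varepsilon=2^{-\rm poly}\le\alpha\eta/2$ so small that this increase is below $\alpha\eta/8$ and that the normalization of Sec. II-A holds.

A true formula then gives $\gamma_{\rm opt}(G_\varepsilon)<\gamma$, and a false formula gives $\gamma_{\rm opt}(G)\ge\gamma+\varepsilon$. This proves PSPACE-hardness. Applying Step 6 to any true formula with $r$ variables proves the lower bound on the order. ∎
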